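\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\zz}{\mathbb Z}
\newcommand{\nn}{\mathbb N}
\newcommand{\rr}{\mathbb R}
\newcommand{\CG}{\mathcal G}
\newcommand{\OG}{\mathring{\mathcal G}}
\newcommand{\CR}{\mathcal R}
\newcommand{\dz}{\delta}
\newcommand{\bz}{\beta}
\newcommand{\gz}{\gamma}
\newcommand{\ez}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\wz}{\widetilde}
\DeclareMathOperator{\Lip}{Lip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf\Large Calder\'on Reproducing Formulae with Bounded Support and Optimal Regularity on Spaces of Homogeneous Type}
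\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,d,\mu)$ be a space of homogeneous type with $\mu(X)=\infty$, and let $\eta$ be any exponent for which $d^\eta$ is equivalent to a metric. This article establishes continuous and discrete Calder\'on reproducing formulae in which \emph{both} families of kernels have bounded support, cancellation, and H\"older regularity of order $\eta$ in each variable. On a doubling metric measure space the kernels are Lipschitz. No reverse doubling condition is assumed. For a \emph{prescribed} approximation of the identity of order $\eta$, with only polynomial decay, a single dual family is constructed which is regular in both variables and has every regularity exponent $\bz<\eta$ and every decay exponent $\gz<\eta$ at once. An example on the real line shows that neither $\bz=\eta$ nor $\gz=\eta$ can be reached. In particular, an approximation of the identity with exponential decay need not have a dual family with exponential decay.
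\end{abstract}

\section{Introduction}

The spaces of homogeneous type of Coifman and Weiss \cite{CW} are the usual setting for singular integrals and function spaces beyond $\rr^n$. Such a space is a triple $(X,d,\mu)$. The function $d:X\times X\to[0,\infty)$ is symmetric, vanishes exactly on the diagonal, and satisfies
$$d(x,z)\le A_0[d(x,y)+d(y,z)]$$
for some constant $A_0\ge1$. The measure $\mu$ is \emph{doubling}: $\mu(B(x,2r))\le C\mu(B(x,r))$, where $B(x,r):=\{y:\ d(x,y)<r\}$. We call $\eta\in(0,\infty)$ \emph{admissible} if $d^\eta$ is pointwise equivalent to a metric. Small exponents are always admissible \cite{MS}, and $\eta=1$ is admissible when $d$ is a metric; see \cite{MMMM} for the sharp range.

Much of the analysis on $X$ rests on a Calder\'on reproducing formula
\begin{equation}\label{crf}
f=\sum_{k\in\zz}\wz Q_kQ_kf,
\end{equation}
where $Q_k$ and $\wz Q_k$ are integral operators with cancellation at scale $\dz^k$, and $\dz\in(0,1)$. On $\rr^n$, the formula goes back to Calder\'on \cite{Ca}, its discrete form is due to Frazier and Jawerth \cite{FJ}, and the continuous form is available with two smooth, compactly supported kernels \cite{FJW}. Without the Fourier transform, one follows an idea of Coifman \cite{DJS}. Starting from $\sum_kQ_k=I$, one puts $Q_k^N:=\sum_{|l|\le N}Q_{k+l}$, inverts $T_N:=\sum_kQ_k^NQ_k$ for a large $N$, and sets $\wz Q_k:=T_N^{-1}Q_k^N$. This was carried out in \cite{HS} on Ahlfors regular spaces and in \cite{HMY} under a reverse doubling condition.

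He, Liu, Yang and Yuan \cite[Theorems 4.15 and 5.8]{HLYY} removed that condition. They use approximations of the identity with exponential decay ($\exp$-ATIs), modelled on the wavelets of Auscher and Hyt\"onen \cite{AH}. An $\exp$-ATI of order $\eta$ carries a second exponential factor, involving the distance to a set $\mathcal Y^k$ of dyadic points, which takes the place of reverse doubling. Given $\bz,\gz\in(0,\eta)$, they obtain kernels $\wz Q_k$ with polynomial decay of order $\gz$ and regularity of order $\bz$ in the first variable only. The construction depends on $(\bz,\gz)$.

Later work improves one feature at a time. Zhu, Alvarado, Yan, Yang and Yuan \cite{ZAYYY} reach the maximal order $\eta$ for $Q_k$, but their formulae assume reverse doubling and again use $T_N^{-1}$. He, Yang and Zheng \cite{HYZ} obtain bounded supports on products of general spaces, but reproduce $f$ from an auxiliary function of comparable norm. The smooth frames of Sawyer and Shuang \cite{SS}, for doubling measures on $\rr^n$, have compact support and higher moments, but their coefficients involve an inverse operator. Orthonormal wavelets give \eqref{crf} with exponential decay on both sides, but they have no bounded support, and on metric spaces the regularity obtained by Hyt\"onen and Tapiola \cite{HT} stays below Lipschitz.

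This article proves three results, none of which uses reverse doubling.
\begin{enumerate}
\item[(I)] For every admissible $\eta$, there is a formula \eqref{crf} in which $\sum_kQ_k=I$ and both $Q_k$ and $\wz Q_k$ have bounded support, cancellation, and regularity of order exactly $\eta$ in both variables (Theorem \ref{thm:cont}). So do the kernels of the discrete formulae, for arbitrary sampling points (Theorem \ref{thm:disc}). Admissibility is also necessary (Remark \ref{rem:nec}).
\item[(II)] For a prescribed $\{Q_k\}$, neither exponential factor is needed. Moreover, one family $\{\wz Q_k\}$ serves all $\bz,\gz\in(0,\eta)$, and it has regularity of order $\eta$ in the second variable, at scale $\dz^k$ (Theorem \ref{thm:gen}). This strengthens \cite[Theorem 4.15]{HLYY} in both hypothesis and conclusion.
\item[(III)] The range $\bz,\gz\in(0,\eta)$ in (II) is optimal, even for $\exp$-ATIs on $\rr$ with bounded support (Theorem \ref{thm:sharp}). Hence the freedom to choose $\{Q_k\}$ in (I) is essential.
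\end{enumerate}
The series in (I) and (II) converge unconditionally in $L^p(X)$, in the spaces of test functions and in the spaces of distributions. We do not construct a wavelet basis, and in (II) we treat only the homogeneous continuous formula.

For (I), we start from averaging operators built on Lipschitz partitions of unity, a standard device (see, for example, \cite{BS}). The new step is to split the difference of two consecutive averages into local blocks of finite rank. Each block has cancellation on both sides and a range on which a Bernstein inequality holds, so that only finite matrices have to be inverted. For (II), we keep Coifman's remainders $\CR_n:=I-T_n$, but replace the Neumann series by
$$\wz Q_k:=Q_k^0+\CR_0Q_k^1+\CR_0\CR_1Q_k^2+\CR_0\CR_1\CR_2Q_k^3+\cdots.$$
Raising the truncation parameter at each step is familiar from the Nash--Moser method. Here it makes the products decay faster than any exponential, in all the spaces at once. The example in (III) is a lacunary perturbation of wavelet projections; for earlier examples of badly behaved dual systems, see Tchamitchian \cite{Tch}.

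The article is organized as follows. Section \ref{s2} contains the definitions. Section \ref{s3} proves that sums of kernels with cancellation are bounded on test functions. Sections \ref{s4}, \ref{s5} and \ref{s6} prove (II), (I) and (III), respectively.

We end with some conventions. As in \cite{HLYY}, balls have finite positive measure and form a basis of neighborhoods, $\mu$ is Borel regular, and $\mu(X)=\infty$. We fix $\dz\in(0,1)$, $\eta\in(0,\infty)$ and $x_0\in X$. An integral operator and its kernel share one symbol, $T^*$ is the transpose of $T$, $\langle f,g\rangle:=\int_Xfg\,d\mu$, and $(a\otimes b)(x,y):=a(x)b(y)$. We write $A\ls B$ for $A\le CB$, $A\sim B$ for $A\ls B\ls A$, and $j\wedge k:=\min\{j,k\}$. Constants may depend on $X$, $\dz$ and the exponents, but not on points or scales unless this is indicated.

\section{Approximations of the identity}\label{s2}

For any $r,\sigma\in(0,\infty)$ and $x,y\in X$, let $V_r(x):=\mu(B(x,r))$ and
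$$K_r^\sigma(x,y):=\frac1{V_{r+d(x,y)}(x)}\left[\frac r{r+d(x,y)}\right]^\sigma .$$
The following standard estimates are used throughout; compare \cite[Lemma 2.1]{HMY}.

\begin{lemma}\label{lem:K}
\begin{enumerate}
\item[\rm(i)] $K_r^\sigma(x,y)\sim K_r^\sigma(y,x)$. Also, $K_r^\sigma(x',y)\sim K_r^\sigma(x,y)$ if $d(x,x')\le r$ or $d(x,x')\le(2A_0)^{-1}[r+d(x,y)]$.
\item[\rm(ii)] $\int_{d(x,y)\ge u}K_r^\sigma(x,y)\,d\mu(y)\ls[r/(r+u)]^\sigma$ for any $u\ge0$. If $u\ge r$ and $0<t\ne\sigma$, then
$$\int_XK_r^\sigma(x,y)\min\{1,d(x,y)/u\}^t\,d\mu(y)\ls(r/u)^{t\wedge\sigma}.$$
\item[\rm(iii)] $\int_XK_r^\sigma(x,z)K_r^\sigma(z,y)\,d\mu(z)\ls K_r^\sigma(x,y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from doubling. For (ii), note that the annulus $2^lr\le r+d(x,y)<2^{l+1}r$ contributes $O(2^{-l\sigma})$ to the integral of $K_r^\sigma(x,\cdot)$. For (iii), one of $d(x,z)$ and $d(z,y)$ is at least $d(x,y)/(2A_0)$; bound that factor by $CK_r^\sigma(x,y)$ and integrate the other.
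\end{proof}

\begin{definition}[\cite{HMY,HLYY}]
Let $x_1\in X$ and $r,\bz,\gz\in(0,\infty)$. The norm of $f$ in the \emph{space of test functions} $\CG(x_1,r,\bz,\gz)$ is the least $C$ such that
$$|f(x)|\le CK_r^\gz(x_1,x),\qquad |f(x)-f(x')|\le C\left[\frac{d(x,x')}{r+d(x_1,x)}\right]^\bz K_r^\gz(x_1,x)$$
whenever $d(x,x')\le(2A_0)^{-1}[r+d(x_1,x)]$. The subspace of functions with integral $0$ is $\OG(x_1,r,\bz,\gz)$. We omit $(x_1,r)$ when it equals $(x_0,1)$. For $\bz,\gz<\eta$, the closures of $\CG(\eta,\eta)$ and $\OG(\eta,\eta)$ in $\CG(\bz,\gz)$ are denoted by $\CG_0^\eta(\bz,\gz)$ and $\OG_0^\eta(\bz,\gz)$. Their duals, with the weak-$*$ topology, are the \emph{spaces of distributions}.
\end{definition}

\begin{definition}\label{def:ker}
Let $k\in\zz$ and $t\in(0,\eta]$. A function $E$ on $X\times X$ is a \emph{$(k,t)$-kernel} if it has integral $0$ in each variable and there is a constant $C$ such that, with $K:=K_{\dz^k}^{2\eta}(x,y)$,
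\begin{gather*}
|E(x,y)|\le CK,\quad |E(x,y)-E(x',y)|\le Cu^tK,\quad |E(x,y)-E(x,y')|\le Cv^tK,\\
|E(x,y)-E(x',y)-E(x,y')+E(x',y')|\le Cu^tv^tK
\end{gather*}
whenever $u:=d(x,x')/\dz^k\le1$ and $v:=d(y,y')/\dz^k\le1$. The least such $C$ is $\|E\|_{k,t}$.

A \emph{$t$-family} is a sequence $\{E_k\}_{k\in\zz}$ with $\|\{E_k\}\|_t:=\sup_k\|E_k\|_{k,t}<\infty$. It has \emph{bounded support} if, for some $C$, $E_k(x,y)=0$ whenever $d(x,y)>C\dz^k$. An \emph{$\eta$-ATI} is an $\eta$-family $\{Q_k\}$ such that $\sum_kQ_kf=f$ in $L^2(X)$ for any $f\in L^2(X)$.
\end{definition}

By doubling, every $\exp$-ATI of order $\eta$ \cite[Definition 2.7]{HLYY} is an $\eta$-ATI. So are the differences of Coifman's approximations of the identity with bounded support \cite{DJS,ZAYYY}. The transpose of a $t$-family is a $t$-family.

Let $\|h\|_{x,s,t}$ be the least $C$ such that, whenever $d(y,y')\le s$,
$$|h(y)|\le CK_s^{2\eta}(x,y),\qquad |h(y)-h(y')|\le C[d(y,y')/s]^tK_s^{2\eta}(x,y).$$
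If $E$ is a $(k,t)$-kernel and $0<u\le1$, then the functions
\begin{equation}\label{slices}
E(x,\cdot)\qquad\text{and}\qquad u^{-t}[E(x,\cdot)-E(x',\cdot)]
\end{equation}
have integral $0$ and $\|\cdot\|_{x,\dz^k,t}$-norm at most $\|E\|_{k,t}$.

\begin{definition}\label{def:rep}
A series $\sum_iA_i$ of operators \emph{reproduces the identity} if the following holds for each $Y=L^p(X)$, $p\in(1,\infty)$, and each $Y=\OG_0^\eta(\bz,\gz)$, $\bz,\gz\in(0,\eta)$. The operators $A_i$ and $A_i^*$ are bounded on $Y$ and, for any $f\in Y$, both $\sum_iA_if$ and $\sum_iA_i^*f$ converge unconditionally to $f$ in $Y$.
\end{definition}
In this case, $f=\sum_iA_if$ also holds in each $(\OG_0^\eta(\bz,\gz))'$, where $\langle A_if,\varphi\rangle:=\langle f,A_i^*\varphi\rangle$.

\section{Sums of kernels on spaces of test functions}\label{s3}

The results of this section replace \cite[Theorem 3.1]{HLYY}. We estimate each scale separately and never need a pointwise bound for the kernel $\sum_kE_k$. This is why the sets $\mathcal Y^k$ do not appear.

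\subsection{Compositions of two kernels}

The next two lemmas are versions of the classical almost orthogonality estimate.

\begin{lemma}\label{lem:ao}
Let $0<s\le r$ and $t\in(0,\eta]$. If $\int_Xh\,d\mu=0$, $|h|\le K_s^{2\eta}(x,\cdot)$ and $\|g\|_{y,r,t}\le1$, then $|\langle h,g\rangle|\ls(s/r)^tK_r^{2\eta}(x,y)$.
\end{lemma}
\begin{proof}
Let $R:=r+d(x,y)$ and $U:=\{z:\ d(x,z)\le R/(2A_0)\}$. Then
$$\langle h,g\rangle=\int_Uh\,[g-g(x)]\,d\mu-g(x)\int_{X\setminus U}h\,d\mu+\int_{X\setminus U}hg\,d\mu.$$
On $U$, we have $|g(z)-g(x)|\ls\min\{1,d(x,z)/r\}^tK_r^{2\eta}(x,y)$. Hence Lemma \ref{lem:K}(ii) bounds the first two terms. Off $U$, we have $|h|\ls(s/R)^{2\eta}/V_R(x)=(s/r)^{2\eta}K_r^{2\eta}(x,y)$. Since $\|g\|_{L^1}\ls1$, this bounds the third.
\end{proof}

\begin{lemma}\label{lem:comp}
If $E$ is a $(j,\eta)$-kernel, $F$ is a $(k,\eta)$-kernel and $t\in(0,\eta)$, then
$$\|EF\|_{j\wedge k,t}\ls\dz^{|j-k|(\eta-t)}\|E\|_{j,\eta}\|F\|_{k,\eta}.$$
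\end{lemma}
\begin{proof}
The cancellation follows from Fubini's theorem. By transposition, we may assume that $s:=\dz^j\le r:=\dz^k$, and also that both norms equal $1$. Let $u:=d(x,x')/r\le1$ and $v:=d(y,y')/r\le1$, and let $g$ be either $F(\cdot,y)$ or $v^{-\eta}[F(\cdot,y)-F(\cdot,y')]$. Lemma \ref{lem:ao} gives $|Eg(x)|\ls(s/r)^\eta K_r^{2\eta}(x,y)$ and
$$|Eg(x)-Eg(x')|\ls\min\{u,s/r\}^\eta K_r^{2\eta}(x,y).$$
Indeed, if $d(x,x')\le s$, we apply that lemma to the second function in \eqref{slices}; otherwise we use the first bound at $x$ and $x'$. Since $\min\{u,s/r\}^\eta\le u^t(s/r)^{\eta-t}$, all four estimates follow.
\end{proof}

\subsection{Boundedness}

\begin{lemma}\label{lem:key}
Let $t\in(0,\eta]$, $\bz,\gz\in(0,t)$, and let $f\in\OG(x_1,r,\bz,\gz)$ have norm at most $1$. If $\int_Xh\,d\mu=0$ and $\|h\|_{x,s,t}\le1$, then, with $R:=r+d(x_1,x)$,
$$|\langle h,f\rangle|\ls\min\{(s/R)^\bz,(R/s)^\gz\}\,K_r^\gz(x_1,x).$$
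\end{lemma}
\begin{proof}
Recall that $K_r^\gz(x_1,x)\sim(r/R)^\gz/V_R(x)$.

\emph{Case 1) $s>R$.} Here $|h(y)-h(x_1)|\ls\min\{1,d(x_1,y)/s\}^t/V_s(x)$. By the cancellation of $f$ and Lemma \ref{lem:K}(ii), $|\langle h,f\rangle|\ls(r/s)^\gz/V_s(x)$, which suffices.

\emph{Case 2) $s\le R$.} Let $U:=\{y:\ d(x,y)\le R/(2A_0)\}$, and split $\langle h,f\rangle$ into three terms as in Lemma \ref{lem:ao}. By Lemma \ref{lem:K}(ii), the first two are $\ls(s/R)^\bz K_r^\gz(x_1,x)$. Off $U$, we have $|h|\ls H:=(s/R)^{2\eta}/V_R(x)$. We claim that
\begin{equation}\label{far}
\left|\int_{X\setminus U}hf\,d\mu\right|\ls H(r/s)^\gz .
\end{equation}
This is clear if $s\le r$. If $s>r$, then $s+d(x,x_1)\ge R$. Hence $|h(x_1)|\le H$, and $|h(y)-h(x_1)|\ls H\min\{1,d(x_1,y)/s\}^t$ for $y\notin U$. Moreover,
$$\left|\int_{X\setminus U}f\,d\mu\right|=\left|\int_Uf\,d\mu\right|\ls K_r^\gz(x_1,x)\mu(U)\ls(r/R)^\gz\le(r/s)^\gz.$$
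Writing $h=[h-h(x_1)]+h(x_1)$ and using Lemma \ref{lem:K}(ii), we obtain \eqref{far}. The right-hand side of \eqref{far} is comparable to $(s/R)^{2\eta-\gz}K_r^\gz(x_1,x)$, and $2\eta-\gz>\bz$.
\end{proof}

\begin{proposition}\label{prop:sum}
Let $t\in(0,\eta]$, $\|\{E_k\}\|_t\le1$ and $\bz,\gz\in(0,t)$.
\begin{enumerate}
\item[\rm(i)] If $f\in\OG(x_1,r,\bz,\gz)$ has norm at most $1$, then $\sum_k|E_kf|\ls K_r^\gz(x_1,\cdot)$, and $\sum_kE_kf$ belongs to $\OG(x_1,r,\bz,\gz)$ with norm $\ls1$.
\item[\rm(ii)] If $\bz<\bz'<t$, $\gz<\gz'<t$ and $\ez:=(\bz'-\bz)\wedge(\gz'-\gz)$, then $\|E_kf\|_{\CG(\bz,\gz)}\ls\dz^{\ez|k|}\|f\|_{\CG(\bz',\gz')}$ for any $f\in\OG(\bz',\gz')$.
\item[\rm(iii)] If $p\in(1,\infty)$ and $f\in L^p(X)$, then $\sum_kE_kf$ converges unconditionally in $L^p(X)$, and its norm is $\ls\|f\|_{L^p}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $R:=r+d(x_1,x)$, $\varrho:=d(x,x')\le R/(2A_0)$ and $m_k:=\min\{(\dz^k/R)^\bz,(R/\dz^k)^\gz\}$. Lemma \ref{lem:key}, applied to \eqref{slices}, gives
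\begin{equation}\label{single}
|E_kf(x)|\ls m_kK_r^\gz(x_1,x),\qquad |E_kf(x)-E_kf(x')|\ls\min\{1,\varrho/\dz^k\}^tm_kK_r^\gz(x_1,x).
\end{equation}
For $\varrho>\dz^k$, the second bound follows from the first. Now $\sum_km_k\ls1$ and, since $0<\bz<t$, $\sum_k\min\{1,\varrho/\dz^k\}^t(\dz^k/R)^\bz\ls(\varrho/R)^\bz$. Each $E_kf$ has integral $0$, and so does the sum, by dominated convergence. This proves (i).

For (ii), use \eqref{single} with $(x_0,1,\bz',\gz')$, together with $K_1^{\gz'}(x_0,x)\le R^{-\ez}K_1^\gz(x_0,x)$ and $\min\{1,\varrho/\dz^k\}^t\le(\varrho/R)^\bz(R/\dz^k)^\bz$. Both the size and the regularity constants of $E_kf$ at $x$ are then $\ls R^{-\ez}\min\{\dz^k/R,R/\dz^k\}^\ez\le\dz^{\ez|k|}$ times the norm of $f$.

For (iii), Lemma \ref{lem:ao} and Schur's test bound the $L^2$ norms of $E_j\overline{E_k^*}$ and $\overline{E_j^*}E_k$ by $C\dz^{|j-k|t}$. By the Cotlar--Stein lemma \cite[Chapter VII]{St}, every subseries converges strongly on $L^2(X)$, with norm $\ls1$. With $\varrho:=d(y,y')$, we also have
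$$\sum_k\int_{d(x,y)>2A_0\varrho}|E_k(x,y)-E_k(x,y')|\,d\mu(x)\ls\sum_k\min\{(\varrho/\dz^k)^t,(\dz^k/\varrho)^{2\eta}\}\ls1,$$
and likewise for the transposes. An $L^2$-bounded operator which satisfies this H\"ormander condition in both variables is bounded on $L^p(X)$, with norm controlled by these bounds (see \cite[Chapter III]{CW} and \cite[Chapter I]{St}). Thus the finite sums are uniformly bounded on every $L^p(X)$. Convergence follows by interpolation for bounded $f$ with bounded support, and then by density.
\end{proof}

\subsection{Convergence}

\begin{theorem}\label{thm:conv}
Assume that an $\eta$-ATI $\{Q_k\}$ exists. Let $\{E_k\}$ be a $t$-family, and let $Y$ be $L^p(X)$, $p\in(1,\infty)$, or $\OG_0^\eta(\bz,\gz)$, $\bz,\gz\in(0,t)$. Then $\sum_kE_kf$ converges unconditionally in $Y$ for any $f\in Y$, and every subseries has operator norm $\ls\|\{E_k\}\|_t$ on $Y$. Moreover, $\OG(\eta,\eta)$ is dense in $Y$.
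\end{theorem}
\begin{proof}
We first show that, for any $b,c\in(0,\eta]$ and $j\in\zz$,
\begin{equation}\label{smooth}
\|Q_jg\|_{\OG(b,c)}\le C_j\sup_x\frac{|g(x)|}{K_1^{b+c}(x_0,x)}.
\end{equation}
Let the supremum be $1$, and let $R:=1+d(x_0,x)$. By Lemma \ref{lem:K}, with constants depending on $j$, we have $|Q_jg(x)|\ls K_1^{b+c}(x_0,x)$ and, for $d(x,x')\le R/(2A_0)$,
$$|Q_jg(x)-Q_jg(x')|\ls\min\{1,d(x,x')\}^\eta K_1^{b+c}(x_0,x)\le[d(x,x')/R]^bK_1^c(x_0,x).$$
This proves \eqref{smooth}. In particular, $Q_jg\in\OG(\eta,\eta)$ if $g$ is bounded with bounded support. Since $\sum_jQ_jg=g$ in $L^p(X)$, the case $Y=L^p(X)$ follows from Proposition \ref{prop:sum}(iii).

Now fix $\bz<\bz'<t$ and $\gz<\gz'<t$. We claim that $\OG(\bz',\gz')\subset\OG_0^\eta(\bz,\gz)$. Let $f\in\OG(\bz',\gz')$. By Proposition \ref{prop:sum}(ii), $f=\sum_kQ_kf$ in $\CG(\bz,\gz)$. For $g:=Q_kf\in\OG(\bz',\gz')$, we have in the same way $g=\sum_jQ_jg$. By \eqref{single}, $|g|\le C_kK_1^{\bz'+\gz'}(x_0,\cdot)$. Hence, by \eqref{smooth}, the functions $Q_j(\mathbf 1_{B(x_0,n)}g)\in\OG(\eta,\eta)$ converge to $Q_jg$ in $\CG(\bz,\gz)$ as $n\to\infty$. This proves the claim.

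For $f\in\OG(\eta,\eta)$, the claim and Proposition \ref{prop:sum} show that $\sum_kE_kf$ converges absolutely in $\OG_0^\eta(\bz,\gz)$. The uniform bound in Proposition \ref{prop:sum}(i) and density finish the proof.
\end{proof}

In particular, $\sum_kQ_k$ reproduces the identity for any $\eta$-ATI, and $\{Q_k^*\}$ is again an $\eta$-ATI.

\section{Homogeneous continuous Calder\'on reproducing formulae}\label{s4}

\begin{theorem}\label{thm:gen}
Let $\{Q_k\}$ be an $\eta$-ATI. There exist kernels $\{\wz Q_k\}$, depending only on $\{Q_k\}$ and having integral $0$ in each variable, such that $\sum_k\wz Q_kQ_k$ reproduces the identity. Moreover, for all $\bz,\gz\in(0,\eta)$,
\begin{equation}\label{dual1}
\sup_{k\in\zz,\ y\in X}\|\wz Q_k(\cdot,y)\|_{\OG(y,\dz^k,\bz,\gz)}<\infty
\end{equation}
and, whenever $d(y,y')\le\dz^k$,
\begin{equation}\label{dual2}
\|\wz Q_k(\cdot,y)-\wz Q_k(\cdot,y')\|_{\OG(y,\dz^k,\bz,\gz)}\le C_{(\bz,\gz)}[d(y,y')/\dz^k]^\eta .
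\end{equation}
\end{theorem}

Estimate \eqref{dual1} is the size and first-variable regularity of \cite[Theorem 4.15]{HLYY}. Estimate \eqref{dual2} adds regularity in the second variable and a second difference estimate.

\begin{proof}
\emph{Step 1) The remainders.} For $l\in\zz$ and $\Gamma\subset\zz$, let $U_{l,\Gamma}:=\sum_{k\in\Gamma}Q_{k+l}Q_k$ and $U_l:=U_{l,\zz}$. Let $Z$ be any of the spaces $L^p(X)$, $\OG_0^\eta(\bz,\gz)$ and $\OG(x_1,r,\bz,\gz)$. Fix $t\in(\max\{\bz,\gz\},\eta)$, taking $t:=\eta/2$ for $L^p(X)$, and let $\ez:=\eta-t$. Lemma \ref{lem:comp}, Proposition \ref{prop:sum} and Theorem \ref{thm:conv} give
\begin{equation}\label{Ul}
\|U_{l,\Gamma}\|_{Z\to Z}+\|U_{l,\Gamma}^*\|_{Z\to Z}\le C\dz^{\ez|l|},
\end{equation}
with $C$ independent of $l$, $\Gamma$, $x_1$ and $r$. Letting $L\to\infty$ in $(\sum_{|k|\le L}Q_k)^2$ and using \eqref{Ul}, we obtain $\sum_lU_l=I$ on $L^2(X)$, and hence on $Z$. For $n\ge0$, define
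$$T_n:=\sum_{|l|\le n}U_l,\qquad\CR_n:=I-T_n=\sum_{|l|>n}U_l,\qquad\Pi_0:=I,\qquad\Pi_{n+1}:=\Pi_n\CR_n.$$
Then $\Pi_nT_n=\Pi_n-\Pi_{n+1}$ and, by \eqref{Ul},
\begin{equation}\label{Pi}
\|\Pi_n\|_{Z\to Z}+\|\Pi_n^*\|_{Z\to Z}\le C^{n+1}\dz^{\ez n(n-1)/2}.
\end{equation}
The operators $\Pi_n$ do not depend on $Z$; only $C$ and $\ez$ do.

\emph{Step 2) The kernels.} Let $Q_k^n:=\sum_{|l|\le n}Q_{k+l}$ and
\begin{equation}\label{defQ}
\wz Q_k(\cdot,y):=\sum_{n=0}^\infty\Pi_n[Q_k^n(\cdot,y)].
\end{equation}
Since $(\varrho/s)^\eta K_s^{2\eta}(y,x)=[\varrho/(s+d(y,x))]^\eta K_s^\eta(y,x)$, we have $\|h\|_{\CG(y,s,\bz,\gz)}\ls\|h\|_{y,s,\eta}$. Multiplying or dividing $s$ by $\dz$ changes the left-hand norm by at most a fixed factor. Hence, for $d(y,y')\le\dz^k$,
\begin{gather*}
\|Q_k^n(\cdot,y)\|_{\OG(y,\dz^k,\bz,\gz)}\le C^{n+1},\\
\|Q_k^n(\cdot,y)-Q_k^n(\cdot,y')\|_{\OG(y,\dz^k,\bz,\gz)}\le C^{n+1}[d(y,y')/\dz^k]^\eta.
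\end{gather*}
In the second bound, the terms with $\dz^{k+l}<d(y,y')$ are estimated separately at $y$ and $y'$, using $1\le\dz^{-n\eta}[d(y,y')/\dz^k]^\eta$. By \eqref{Pi}, the series \eqref{defQ} converges and satisfies \eqref{dual1} and \eqref{dual2}.

To prove the cancellation in $y$, suppose that $F(\cdot,y)$ is bounded in $\OG(y,\dz^k,\bz,\gz)$ and that $\int_XF(z,y)\,d\mu(y)=0$ for any $z$. Then
$$\CR_n[F(\cdot,y)](x)=\sum_{|l|>n}\sum_j\int_XQ_{j+l}Q_j(x,z)F(z,y)\,d\mu(z).$$
Each term has integral $0$ in $y$ by Fubini's theorem. By Proposition \ref{prop:sum}(i), the series is dominated by $CK_{\dz^k}^\gz(y,x)$. Thus $\CR_n$ preserves both properties of $F$. Induction and dominated convergence in \eqref{defQ} give $\int_X\wz Q_k(x,y)\,d\mu(y)=0$.

\emph{Step 3) The formula.} If $g$ is bounded with bounded support, then $Q_k^ng=\int_XQ_k^n(\cdot,y)g(y)\,d\mu(y)$ is an $L^2(X)$-valued integral, which commutes with $\Pi_n$. So \eqref{defQ} is the kernel of $\sum_n\Pi_nQ_k^n$. For finite $\Gamma\subset\zz$, it follows that
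$$\sum_{k\in\Gamma}\wz Q_kQ_k=\sum_{n=0}^\infty\Pi_nT_{n,\Gamma},\qquad T_{n,\Gamma}:=\sum_{|l|\le n}U_{l,\Gamma}.$$
Let $Y$ be as in Definition \ref{def:rep} and $f\in Y$. The operators $T_{n,\Gamma}$ are uniformly bounded on $Y$, and $T_{n,\Gamma}f\to T_nf$ as $\Gamma\uparrow\zz$, by Theorem \ref{thm:conv}. By \eqref{Pi} and dominated convergence, the sums above, applied to $f$, tend to $\sum_n(\Pi_n-\Pi_{n+1})f=f$. In the same way, the transposed sums $\sum_nT_{n,\Gamma}^*\Pi_n^*f$ tend to $\sum_n(\Pi_n^*-\Pi_{n+1}^*)f=f$.
\end{proof}

Applying Theorem \ref{thm:gen} to $\{Q_k^*\}$ and transposing gives the corresponding formula with $Q_k$ on the left.

\section{Calder\'on reproducing formulae with bounded support}\label{s5}

In this section, $\eta$ is admissible and $\rho\sim d^\eta$ is a metric. Its balls are denoted by $B_\rho$, and $\Lip$ refers to $\rho$.

\subsection{Decomposition into blocks}

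Let $\Lambda\in(0,1)$. For $n\in\zz$, let $Z_n$ be a maximal $\ell$-separated subset of $(X,\rho)$, where $\ell:=\Lambda^n$. For $z\in Z_n$, put
$$g_z(x):=\min\left\{\left(2-\frac{\rho(x,z)}\ell\right)_+,\ \min_{u\in Z_n\setminus\{z\}}\left(\frac{\rho(x,u)}\ell-\frac14\right)_+\right\},\qquad\phi_z:=\frac{g_z}{\sum_{u\in Z_n}g_u}.$$
If $z$ is a point of $Z_n$ nearest to $x$, then $g_z(x)\ge1/4$. Thus $\{\phi_z\}$ is a partition of unity with bounded overlap and $\Lip(\phi_z)\ls1/\ell$. Each $\phi_z$ equals $1$ on $B_\rho(z,\ell/4)$ and vanishes outside $B_\rho(z,2\ell)$. Hence $m_z:=\int_X\phi_z\,d\mu\sim\mu(B_\rho(z,\ell))$. Define
$$S_n:=\sum_{z\in Z_n}\frac{\phi_z\otimes\phi_z}{m_z}.$$
This kernel is symmetric and non-negative, and $S_n1=1$, so $S_n$ is a contraction on $L^2(X)$. Testing on Lipschitz functions with bounded support and using $\mu(X)=\infty$, we see that, strongly on $L^2(X)$,
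\begin{equation}\label{Slim}
\lim_{n\to\infty}S_n=I,\qquad\lim_{n\to-\infty}S_n=0.
\end{equation}

A \emph{bump} at $(z,\ell)$ is a real function $a$ which vanishes outside $B_\rho(z,14\ell)$ and satisfies $\|a\|_\infty+\ell\Lip(a)\le C$. A \emph{block} at $(z,\ell)$ is a kernel $H$, together with a real linear space $W$, such that:
\begin{enumerate}
\item[(B1)] $\mu(B_\rho(z,\ell))H$ is a sum of at most $C$ products $a\otimes b$ of bumps at $(z,\ell)$;
\item[(B2)] $\int_XH(x,y)\,d\mu(y)=0$ for any $x$, and $H(\cdot,y)\in W$ for any $y$;
\item[(B3)] $\dim W\le C$, and each $g\in W$ vanishes outside $B_\rho(z,14\ell)$, has integral $0$, and satisfies the Bernstein inequality $\ell\Lip(g)\le C\|g\|_\infty$.
\end{enumerate}
Here $C$ may depend on $\Lambda$, but not on $z$ or $n$.

\begin{lemma}\label{lem:block}
There exists $M\in\nn$, independent of $\Lambda$ and $n$, with the following property. The kernel $S_{n+1}-S_n$ is a sum of blocks at $(z,\ell)$, where $z\in Z_n$ and $\ell=\Lambda^n$. These blocks can be divided into $M$ classes so that the centers of two different blocks in one class are at $\rho$-distance at least $30\ell$.
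\end{lemma}
\begin{proof}
Let $z,u$ range over $Z_n$ and $w$ over $Z_{n+1}$. Denote the partition of unity of level $n+1$ by $\{\chi_w\}$, and let $\mu_w:=\int_X\chi_w\,d\mu$. All sums below are locally finite. Put
$$c_{zw}:=\frac{\langle\phi_z,\chi_w\rangle}{\mu_w},\qquad\phi_z':=S_{n+1}\phi_z=\sum_wc_{zw}\chi_w.$$
Then $\sum_zc_{zw}=1$, $\sum_z\phi_z'=1$, $0\le\phi'_z\le1$ and $\int_X\phi_z'\,d\mu=m_z$. If $c_{zw}\ne0$, then $\chi_w$ vanishes outside $B_\rho(z,6\ell)$, and hence so does $\phi_z'$.

\emph{Step 1) Blocks of the first kind.} Let
$$H_z:=\sum_wc_{zw}\frac{\chi_w\otimes\chi_w}{\mu_w}-\frac{\phi_z'\otimes\phi_z'}{m_z}.$$
This kernel is symmetric and $H_z1=\phi_z'-\phi_z'=0$. Let $W_z$ consist of the functions with integral $0$ in the span of $\{\chi_w:\ c_{zw}\ne0\}$. The coefficient of $\chi_w$ in $g\in W_z$ is $g(w)$, so the Bernstein inequality holds. Thus $H_z$ is a block.

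\emph{Step 2) The remaining part.} Put $e_z:=\phi_z'-\phi_z$, $v_z:=\phi_z/m_z$ and $v_z':=\phi_z'/m_z$. Then
\begin{equation}\label{rest}
S_{n+1}-S_n-\sum_zH_z=\sum_z\frac{\phi_z'\otimes\phi_z'-\phi_z\otimes\phi_z}{m_z}=\sum_z(e_z\otimes v_z'+v_z\otimes e_z).
\end{equation}
To create cancellation on both sides, define
$$e_{zu}:=\phi_u\phi_z'-\phi_z\phi_u'.$$
Then $e_{zu}=-e_{uz}$, $\sum_ue_{zu}=e_z$ and $|e_{zu}|\le1$. The symmetry of $S_{n+1}$ gives $\int_Xe_{zu}\,d\mu=0$. Also, $e_{zu}=0$ unless $0<\rho(z,u)<8\ell$. By antisymmetry, the right-hand side of \eqref{rest} equals
\begin{equation}\label{anti}
\frac12\sum_{0<\rho(z,u)<8\ell}\left[e_{zu}\otimes(v_z'-v_u')+(v_z-v_u)\otimes e_{zu}\right].
\end{equation}
Every factor in \eqref{anti} has integral $0$ and vanishes outside $B_\rho(z,14\ell)$.

\emph{Step 3) Blocks of the second kind.} The function $e_{zu}$ may fail the Bernstein inequality, so we add a function that is not small. Let $h_{zu}:=m_z(v_z-v_u)$. This is a bump with integral $0$ and $h_{zu}(z)=1$. The term of \eqref{anti} indexed by $(z,u)$ equals
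$$(e_{zu}+2h_{zu})\otimes\frac{v_z'-v_u'}2+h_{zu}\otimes\left[\frac{e_{zu}}{2m_z}-(v_z'-v_u')\right].$$
Both left factors are bumps whose value at $z$ is at least $1$. Hence each of these two kernels is a block, with $W$ spanned by its left factor.

Each $z$ is the center of at most $1+2\#[Z_n\cap B_\rho(z,8\ell)]$ blocks. By doubling, the number of blocks centered in $B_\rho(z,30\ell)$ is therefore at most some $M$ which is independent of $\Lambda$. A greedy coloring gives the $M$ classes.
\end{proof}

\subsection{Homogeneous continuous formulae}

\begin{theorem}\label{thm:cont}
Let $\eta$ be admissible and $\dz\in(0,1)$. There exist an $\eta$-ATI $\{Q_k\}$ and an $\eta$-family $\{\wz Q_k\}$, both with bounded support, such that $\sum_k\wz Q_kQ_k$ reproduces the identity. Each $\wz Q_k$ is an orthogonal projection on $L^2(X)$, and $\wz Q_kQ_k=Q_k$.
\end{theorem}
\begin{proof}
Take $M$ from Lemma \ref{lem:block}, and then choose $\Lambda:=\dz^{\eta M}$. For $k=Mn+i$ with $0\le i<M$, let $Q_k$ be the sum of the blocks in the $i$-th class of $S_{n+1}-S_n$. Since $\ell=\Lambda^n\sim\dz^{k\eta}$, (B1)--(B3) show that $\{Q_k\}$ is an $\eta$-family with bounded support. By Proposition \ref{prop:sum}(iii), $\sum_kQ_k$ converges unconditionally on $L^2(X)$. Grouping the terms by $n$ and using \eqref{Slim}, we find that the sum is $I$.

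Let $(H,W)$ be a block of $Q_k$, with center $z$. By the Bernstein inequality, any $g\in W$ satisfies $|g|\ge\|g\|_\infty/2$ on a $\rho$-ball of radius $c\ell$ centered in $B_\rho(z,14\ell)$. Hence $\mu(B_\rho(z,\ell))\|g\|_\infty^2\ls\|g\|_{L^2}^2$. So, if $\{g_a\}$ is an orthonormal basis of $W$, then
\begin{equation}\label{onb}
\mu(B_\rho(z,\ell))^{1/2}g_a\ \text{ is a bump at $(z,\ell)$ with integral $0$.}
\end{equation}
Let $\wz Q_k$ be the sum of the kernels $\sum_ag_a\otimes g_a$ over the blocks of $Q_k$. By \eqref{onb}, $\{\wz Q_k\}$ is an $\eta$-family with bounded support. Different blocks of $Q_k$ have disjoint supports. Thus $\wz Q_k$ is the orthogonal projection onto the sum of their spaces $W$, and $\wz Q_kQ_k=Q_k$ by (B2). Theorem \ref{thm:conv} now finishes the proof.
\end{proof}

\begin{remark}\label{rem:nec}
If an $\eta$-ATI with bounded support exists, then $\eta$ is admissible. Indeed, let $r:=d(x,y)>0$ and $g:=\mathbf 1_{B(x,r/(2A_0))}$. For a small $c>0$, cancellation gives $Q_kg=0$ on $B(x,cr)\cup B(y,cr)$ whenever $\dz^k<cr$. Since $\|Q_kg\|_{\dot C^\eta}\ls\dz^{-k\eta}$, where $\|\cdot\|_{\dot C^\eta}$ is the H\"older seminorm with respect to $d$, the function
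$$h:=\sum_{\dz^k\ge cr}[Q_kg-Q_kg(y)]$$
satisfies $\|h\|_{\dot C^\eta}\ls r^{-\eta}$. Also, $h-g$ is constant on the union of the two balls, so $h(x)-h(y)=1$. Hence $\sup\{|h(x)-h(y)|:\ \|h\|_{\dot C^\eta}\le1\}$ is a metric equivalent to $d^\eta$. For the link between H\"older functions and metrization, see also \cite{MMMM}.
\end{remark}

\begin{remark}
We do not claim the factor involving $\mathcal Y^k$ for these kernels, but its main consequence holds. If $Q_k(x,\cdot)$ or $\wz Q_k(x,\cdot)$ is non-zero, then some block near $x$ has $W\ne\{0\}$. A non-zero $g\in W$ changes sign, so (B3) gives two points of $B(x,C\dz^k)$ at distance at least $c\dz^k$ from each other. After adjusting the constants, doubling yields $V_{C\dz^k}(x)\ge(1+c)V_{c\dz^k}(x)$. Hence the sum of $1/V_{\dz^k}(x)$ over such $k$ with $\dz^k\ge r$ is $\ls1/V_r(x)$, as in \cite[Lemma 8.3]{AH}.
\end{remark}

\subsection{Homogeneous discrete formulae}

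\begin{theorem}\label{thm:disc}
Let $\{Q_k\}$ be as in Theorem \ref{thm:cont}. There exists $\ez_0>0$ with the following property. For each $k$, let $\mathcal P_k$ be a partition of $X$ into Borel sets of diameter at most $\ez_0\dz^k$, only finitely many of which meet any given ball. For each $P\in\mathcal P_k$, let $\nu_P$ and $\nu_P'$ be Borel probability measures on $P$. Then there exists an $\eta$-family $\{\widehat Q_k\}$ with bounded support, whose constants are independent of all these choices, such that
\begin{equation}\label{disc}
f=\sum_{k\in\zz}\sum_{P\in\mathcal P_k}\mu(P)\int_P\widehat Q_k(\cdot,y)\,d\nu_P(y)\int_PQ_kf\,d\nu_P'.
\end{equation}
The double series reproduces the identity in the sense of Definition \ref{def:rep}.
\end{theorem}

Take for $\mathcal P_k$ the dyadic cubes of level $k+j_0$, with $j_0$ large, and for $\nu_P,\nu_P'$ point masses or the normalized restriction of $\mu$. Then \eqref{disc} gives all three forms of \cite[Theorem 5.8]{HLYY}, now with bounded support and with $j_0$ independent of $\bz$, $\gz$ and $p$.

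\begin{proof}
Write $\nu(g):=\int g\,d\nu$. For a block of $Q_k$, with $\{g_a\}$ as in \eqref{onb}, define the matrix
$$G_{ab}:=\sum_{P\in\mathcal P_k}\mu(P)\nu_P(g_a)\nu_P'(g_b).$$
The $\rho$-diameter of $P$ is $\ls\ez_0^\eta\ell$. Hence \eqref{onb} gives $|G_{ab}-\langle g_a,g_b\rangle|\ls\ez_0^\eta$. Fix $\ez_0$ so small that $\|G-I\|\le1/2$ for all blocks, and that no $P$ meets the balls $B_\rho(z,14\ell)$ of two different blocks of $Q_k$. Let $\widehat Q_k$ be the sum of the kernels $\sum_{a,b}(G^{-1})_{ab}\,g_a\otimes g_b$ over the blocks of $Q_k$. This defines an $\eta$-family with bounded support, and
$$\sum_P\mu(P)\nu_P\big(\widehat Q_k(x,\cdot)\big)\nu_P'(g_c)=\sum_{a,b}g_a(x)(G^{-1})_{ab}G_{bc}=g_c(x).$$
By (B2), the inner sum in \eqref{disc}, which is locally finite, therefore equals $Q_kf$.

It remains to prove convergence. For arbitrary $\Gamma_k\subset\mathcal P_k$, let
$$E_k(x,y):=\sum_{P\in\Gamma_k}\mu(P)\nu_P\big(\widehat Q_k(x,\cdot)\big)\nu_P'\big(Q_k(\cdot,y)\big).$$
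Only sets $P\subset B(x,C\dz^k)$ contribute, and their total measure is $\ls V_{\dz^k}(x)$. So $\{E_k\}$ is an $\eta$-family with bounded support, uniformly in $\{\Gamma_k\}$. By Theorem \ref{thm:conv}, all partial sums of \eqref{disc} are uniformly bounded on $Y$. By density and the embedding $\CG(\bz,\gz)\subset L^p(X)$, it suffices to prove unconditional convergence in $\CG(\bz,\gz)$ for $f\in\OG(\eta,\eta)$.

Fix $\bz<\bz'<\eta$ and $\gz<\gz'<\eta$. By Proposition \ref{prop:sum}(ii), the terms with $|k|>L$ contribute $O(\dz^{\ez L})$, uniformly in $\{\Gamma_k\}$. Now fix $k$, and suppose that no set in $\Gamma_k$ meets $B(x_0,n)$, where $n$ is large. Then $E_kf$ vanishes on $B(x_0,cn)$ and is bounded in $\CG(\bz',\gz')$. Hence $\|E_kf\|_{\CG(\bz,\gz)}=O(n^{\gz-\gz'})$. Only finitely many sets meet $B(x_0,n)$, so the double series converges unconditionally, and its sum is $\sum_kQ_kf=f$. The same argument applies to the transposes.
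\end{proof}

\subsection{Inhomogeneous formulae}

\begin{corollary}
In the setting of Theorem \ref{thm:cont}, there are kernels $S_0$ and $\wz S_0$ which have bounded support, satisfy the four estimates of Definition \ref{def:ker} with $(k,t)=(0,\eta)$, and have integral $1$ in each variable, such that
$$f=\wz S_0S_0f+\sum_{k\ge0}\wz Q_kQ_kf$$
in $L^p(X)$, $\CG_0^\eta(\bz,\gz)$ and $(\CG_0^\eta(\bz,\gz))'$, for all $p\in(1,\infty)$ and $\bz,\gz\in(0,\eta)$.
\end{corollary}
\begin{proof}
For $z\in Z_0$, choose $u_z$ with integral $1$, supported in $B_\rho(z,1/4)$, such that $m_zu_z$ is a bump. Let $J:=\sum_z\phi_z\otimes u_z$ and $\wz S_0:=J+S_0(I-J)$. Then $J1=1$ and $JS_0=S_0$. Hence $\wz S_01=\wz S_0^*1=1$ and $\wz S_0S_0=S_0$. Since $\sum_{k\ge0}Q_k=I-S_0$, only the convergence is at issue.

Fix one $u:=u_z$. Any $f\in\CG_0^\eta(\bz,\gz)$ is the sum of a multiple of $u$ and an element of $\OG_0^\eta(\bz,\gz)$. For $k\ge0$, the functions $Q_ku$ are supported in a fixed ball, and cancellation gives $\|Q_ku\|_\infty\ls\dz^{k\eta}$ and $\|Q_ku\|_{\dot C^\eta}\ls1$. Thus $Q_ku\in\OG(\eta,\eta)$ and $\|Q_ku\|_{\CG(\bz,\gz)}\ls\dz^{k(\eta-\bz)}$. The same holds for $Q_k^*$. Theorem \ref{thm:conv} and duality finish the proof.
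\end{proof}

\section{Sharpness of the exponents}\label{s6}

\begin{theorem}\label{thm:sharp}
Let $X:=\rr$ with the usual distance and measure, $\eta\in(0,1)$, and $\dz:=2^{-q}$ with $q\in\nn$. There exists an $\eta$-ATI $\{Q_k\}$ with bounded support which has the following property. Suppose that measurable kernels $\{\wz Q_k\}$ satisfy \eqref{dual1} for some $\bz,\gz>0$, and that \eqref{crf} holds for every $f\in C_c^1(\rr)$ with integral $0$ for which only finitely many $Q_kf$ are non-zero. Then $\bz<\eta$ and $\gz<\eta$.
\end{theorem}

For the standard $\dz$-adic points of $\rr$, we have $d(x,\mathcal Y^k)\le\dz^k$. So this $\{Q_k\}$ is an $\exp$-ATI in the sense of \cite{HLYY}.

\begin{proof}
\emph{Step 1) The framework.} Let $\psi$ be a real $C^1$ orthonormal wavelet supported in $[0,L]$, where $L\in\nn$ \cite{Da}. Put $\psi_{n,l}(x):=\psi(2^nx-l)$, and let $D_n:=2^n\sum_l\psi_{n,l}\otimes\psi_{n,l}$ be the projection onto level $n$. Fix $L_0\in\nn$ with $2^{L_0}\ge2L$. For an interval $I$ with endpoints in $2^{-n}\zz$ and $2^n|I|\ge2L$, let $F_n^I$ be the sum of those $\psi_{n,l}$ for which $[2^{-n}l,2^{-n}(l+L)]\subset I$. Then
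$$|F_n^I|\ls1,\qquad|(F_n^I)'|\ls2^n,\qquad|I|/2\le\|F_n^I\|_{L^2}^2\le|I|.$$
Write $F_n:=F_n^{[0,1]}$.

Call $b$ an \emph{atom} at $(j,l)$ if it has integral $0$, is supported within $C2^{-j}$ of $2^{-j}l$, and satisfies
\begin{equation}\label{atom}
|b|\le C,\qquad|b(x)-b(x')|\le C(2^j|x-x'|)^\eta.
\end{equation}
If $|u_m|\ls1$ and $|u_m'|\ls2^m$, then the lacunary sum $\sum_{m\ge j}2^{-(m-j)\eta}u_m$ satisfies \eqref{atom}. To see this, split it at $2^m\sim|x-x'|^{-1}$ and use $\eta<1$.

We shall define kernels $E_j=2^j\sum_lb_{j,l}\otimes b_{j,l}'$, where $b_{j,l}$ and $b_{j,l}'$ are atoms at $(j,l)$ with uniform constants. Then we set
$$P_j:=\sum_{n<j}D_n+E_j,\qquad\Delta_j:=P_{j+1}-P_j,\qquad Q_k:=\sum_{qk\le j<q(k+1)}\Delta_j.$$
Proposition \ref{prop:sum}(iii), with $1/2$ in place of $\dz$, shows that $E_j\to0$ strongly as $|j|\to\infty$. Hence $\{Q_k\}$ is an $\eta$-ATI with bounded support.

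For each $\kappa\in\nn$, Steps 2 and 3 each use one finite interval of levels, called a \emph{stage}. We place the stages above $L_0$ so that they are pairwise disjoint, and let $E_j:=0$ outside them. For $j$ in a stage, each $b_{j,l}'$ will be a combination of wavelets with levels in that stage. So $E_j$ annihilates the wavelets of all other stages.

Let $\{\wz Q_k\}$ and $f$ be as in the theorem. If $\gz\ge\eta$, then the cancellation in \eqref{dual1} and Lemma \ref{lem:K}(ii) give
$$|\wz Q_k^*F_n(y)|\ls\int_\rr K_{\dz^k}^\eta(y,x)\min\{1,2^n|x-y|\}\,dx\ls(2^n\dz^k)^\eta,$$
and therefore
\begin{equation}\label{nec1}
|\langle f,F_n\rangle|\ls\sum_j2^{(n-j)\eta}\|\Delta_jf\|_{L^1}.
\end{equation}
If $\bz\ge\eta$, then $\|\wz Q_kg\|_{\dot C^\eta}\ls\dz^{-k\eta}\|g\|_\infty$, and therefore
\begin{equation}\label{nec2}
\|f\|_{\dot C^\eta}\ls\sum_j2^{j\eta}\|\Delta_jf\|_\infty.
\end{equation}
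We arrange that both inequalities fail as $\kappa\to\infty$.

\emph{Step 2) Failure of \eqref{nec1}.} Let $N,M\ge2$ be integers, chosen below in terms of $\kappa$. Put
\begin{gather*}
N_0:=\kappa,\qquad N_1=\dots=N_{M-1}:=N,\qquad N_M:=0,\\
\ez_i:=2^{-N_i(1-\eta)},\qquad n_{i+1}:=n_i+N_i+L_0.
\end{gather*}
The stage is $[n_0,n_M]$. Choose a smooth $\chi$, supported in $[-1,1]$, whose integer translates sum to $1$. For $0\le i<M$, $n_i<j\le n_i+N_i$ and $0\le l\le2^j$, let
$$w_{j,l}(x):=\frac d{dx}\left[\chi(2^jx-l)\int_0^xF_{n_i}(s)\,ds\right].$$
The primitive of $F_{n_i}$ is supported in $[0,1]$ and is $O(2^{-n_i})$. Hence $\sum_lw_{j,l}=F_{n_i}$, and $2^{n_i-j}w_{j,l}$ is an atom at $(j,l)$. For $m>i$, let
$$g_{j,l,m}:=F_{n_m}^I/\|F_{n_m}^I\|_{L^2}^2,\qquad I:=[0,1]\cap[2^{-j}(l-1),2^{-j}(l+1)].$$
Then $\langle F_n,g_{j,l,m}\rangle$ equals $1$ if $n=n_m$, and $0$ otherwise. Define
$$E_j:=-\ez_i\sum_lw_{j,l}\otimes\sum_{m>i}2^{(n_i-n_m)\eta}g_{j,l,m},$$
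and let $E_j:=0$ for the other $j$ in the stage. This kernel has the required form, because $2^{-j}\sum_{m>i}2^{-(n_m-j)\eta}g_{j,l,m}$ is an atom and $\ez_i2^{(j-n_i)(1-\eta)}\le1$.

Let $a_M:=1$ and $a_i:=\ez_i\sum_{m>i}a_m$ for $i<M$. Put $f_i:=a_i2^{n_i\eta}F_{n_i}$ and $f:=\sum_{i=0}^Mf_i$. Then $E_jf=-f_i$ for $n_i<j\le n_i+N_i$, and $E_jf=0$ for all other $j$. Hence $P_jf$ is the sum of those $f_i$ with $n_i+N_i<j$. Thus $\Delta_jf=f_i$ if $j=n_i+N_i$, and $\Delta_jf=0$ otherwise. Now \eqref{nec1}, with $n=n_0$, gives
$$a_0\ls\sum_{i=0}^Ma_i2^{-N_i\eta}\le a_02^{-\kappa\eta}+A2^{-N\eta}+1,\qquad A:=\sum_{i\ge1}a_i=(1+\ez_1)^{M-1}.$$
Since $a_0=\ez_0A$, this means that
$$1\ls2^{-\kappa\eta}+\ez_0^{-1}2^{-N\eta}+\ez_0^{-1}(1+\ez_1)^{1-M}.$$
We choose first $N$ and then $M$ so that each of the last two terms is at most $1/\kappa$. The inequality then fails for large $\kappa$. Hence $\gz<\eta$.

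\emph{Step 3) Failure of \eqref{nec2}.} Here the stage is $[n_0,n_1]$, where $n_1:=n_0+\kappa^2$. Put $a_n:=2^{(n-n_1)/\kappa}$ and $f_n:=a_n2^{-n\eta}F_n$ for $n$ in the stage, and let $a_n$ and $f_n$ be $0$ for other $n$. Let $f:=\sum_nf_n$. For $j$ in the stage, expand
$$\sum_{j\le m<j+\kappa}\frac{a_m}{a_j}2^{-(m-j)\eta}F_m$$
in wavelets. Assign each term to an index $l\in\{0,\dots,2^j-L\}$ for which $2^{-j}l$ is nearest to the point $2^{-m}l'$ of its wavelet $\psi_{m,l'}$. Let $b_{j,l}$ be the sum of the terms assigned to $l$. Since $a_m/a_j\le2$, this is an atom at $(j,l)$. Define
$$E_j:=2^j\sum_{l=0}^{2^j-L}b_{j,l}\otimes\psi_{j,l}.$$
Then $E_jf=\sum_{j\le m<j+\kappa}f_m$ for $j$ in the stage. Hence $P_jf=0$ for $j<n_0$, and $P_jf=\sum_{m<j+\kappa}f_m$ for $j\ge n_0$. Therefore $\Delta_jf=0$ for $j<n_0-1$, while
$$\Delta_{n_0-1}f=\sum_{m<n_0+\kappa}f_m,\qquad\Delta_jf=f_{j+\kappa}\quad(j\ge n_0).$$
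Thus the right-hand side of \eqref{nec2} is $\ls2^{-\kappa}+\kappa2^{-\kappa\eta}$. On the other hand, the cancellation of $\psi$ gives
$$2^{-n_1\eta}=\langle f,2^{n_1}\psi_{n_1,0}\rangle\ls2^{-n_1\eta}\|f\|_{\dot C^\eta}.$$
So \eqref{nec2} fails for large $\kappa$, and $\bz<\eta$. This finishes the proof of Theorem \ref{thm:sharp}.
\end{proof}

\end{document}
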